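\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tangent lines to the sphere and an elementary proof\\ of the Yuan--Zhang rigidity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan and Zhang proved that if a local holomorphic map from $\B^n$, $n\ge2$, to a product of balls is isometric up to positive Nash algebraic conformal factors, then each nonconstant component is totally geodesic. We give a short, self-contained proof of the full theorem. The main observation is that the Bergman metric, continued outside the ball, vanishes on every complex line tangent to the sphere, while each pulled-back metric is nonpositive there. The metric identity therefore splits term by term.
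\end{abstract}

\section{Introduction}

Let $ds_n^2$ be the normalized Bergman metric of the unit ball $\B^n\subset\C^n$, that is, the Levi form of $-\log(1-|z|^2)$. A function $h$ on $\C^n$ is \emph{Nash algebraic} if $P(z,\bar z,h(z))\equiv0$ for some nonzero polynomial $P$. A \emph{totally geodesic embedding} $\B^n\to\B^N$ is a map that becomes $z\mapsto(z,0)$ after composition with automorphisms of the two balls.

\begin{theorem}[Yuan--Zhang {\cite[Theorem 1.1]{YZ}}]
Let $n\ge2$, let $U\subset\B^n$ be a nonempty connected open set, and let $\lambda,\lambda_1,\dots,\lambda_m$ be positive smooth Nash algebraic functions on $\C^n$. Suppose that holomorphic maps $F_j\colon U\to\B^{N_j}$ satisfy
\begin{equation}\label{eq:hyp}
\lambda\,ds_n^2=\sum_{j=1}^m\lambda_j\,F_j^*ds_{N_j}^2 .
\end{equation}
Then each $F_j$ is constant or extends to a totally geodesic embedding $\B^n\to\B^{N_j}$. Moreover, $\lambda$ is the sum of those $\lambda_j$ for which $F_j$ is not constant.
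\end{theorem}

\paragraph{Previous proofs.}
Special cases are due to Calabi \cite{Ca}, Mok \cite{M02,M12} and Ng \cite{Ng}. The statement fails for $n=1$ \cite{M12}. The proof in \cite{YZ} rests on CR geometry. It obtains algebraicity from Huang's theorem on maps between strongly pseudoconvex algebraic hypersurfaces \cite{H94}. It shows that the $F_j$ are proper and rational using theorems of Forstneri\v c \cite{Fo}, Cima--Suffridge \cite{CS} and Tr\'epreau \cite{Tr}. It then expands the metrics at the boundary in Huang's normal form and applies his linearity criterion \cite{H99}. We know of no essentially different proof for variable factors.

For \emph{constant} factors more is known. Xiao \cite{X22} treated products of balls and Lie balls. Recently Y.~Yuan and X.~Zhang \cite{YZ26} and Xiao \cite{X26} proved that the components are isometric up to constants for arbitrary bounded symmetric targets. These two papers replace CR geometry by divisors on products of algebraic covers, Bertini's irreducibility theorem and Rosenlicht's theorem on units. Both begin by integrating \eqref{eq:hyp} to an identity between K\"ahler potentials. That step needs constant factors, so they do not give the theorem above.

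\paragraph{What is new.}
We prove the full theorem without any of the results just listed. We need no properness or rationality of the maps, no normal form, and no boundary expansion. There are three steps.
\begin{enumerate}
\item The map is algebraic, because the Bergman metric is a sum of squared moduli of holomorphic functions on the tangent bundle (Section~\ref{sec:alg}).
\item Each nonconstant $F_j$ sends a piece of the sphere into a sphere. This follows from a one-variable lemma and Liouville's theorem (Section~\ref{sec:sphere}).
\item On a complex line tangent to the sphere, the left side of \eqref{eq:hyp} is zero and every term on the right is nonpositive. So every term vanishes there, which forces it to be proportional to $ds_n^2$ (Section~\ref{sec:tangent}).
\end{enumerate}
Step 3 is the main new idea. Steps 1 and 2 are direct arguments built on earlier ideas. Passing to the tangent bundle goes back to Siu and Mok--Ng \cite{MN} and is used in \cite{YZ}. Extending an identity to the Zariski closure of a graph is a known device; see \cite{HY} and especially \cite[\S2]{X26}. Continuing the map outside the ball and applying Liouville's theorem to symmetric functions of its branches is taken from \cite{YZ}. The closing power series argument is Calabi's \cite{Ca}, and we include it.

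\section{Notation and background}

Besides basic complex analysis, we use three textbook facts.
\begin{itemize}
\item Smooth Nash algebraic functions are real analytic \cite[\S8.1]{BCR}. This is also used in \cite{YZ}.
\item An irreducible affine variety is a complex manifold outside a proper algebraic subset. Its dimension is the transcendence degree of its function field.
\item (Polarization.) A function holomorphic in $z$ and antiholomorphic in $w$ near $(z_0,z_0)$ that vanishes for $z=w$ vanishes identically near $(z_0,z_0)$.
\end{itemize}

Write $\ip zw=\sum z_k\bar w_k$ and $S=\partial\B^n$. For a holomorphic map $f$ from a complex manifold to $\C^N$, let $g_f$ be the Levi form of $-\log\bigl|1-|f|^2\bigr|$. On a tangent vector $u$,
\[
g_f(u)=\frac{|df(u)|^2}{1-|f|^2}+\frac{|\ip{df(u)}{f}|^2}{(1-|f|^2)^2}.
\]
This Hermitian form is defined wherever $|f|\ne1$, and it equals $f^*ds_N^2$ where $|f|<1$. Put $g=g_{\mathrm{id}}$ on $\C^n\setminus S$.

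Constant maps contribute nothing to \eqref{eq:hyp}, so from now on \emph{every $F_j$ is nonconstant}. Put $F=(F_1,\dots,F_m)$. The hypothesis reads
\begin{equation}\label{eq:main}
\lambda\,g=\sum_j\lambda_j\,g_{F_j}.
\end{equation}
With denominators cleared, this is an identity between real analytic functions. It therefore persists under analytic continuation of $F$, wherever the denominators are nonzero.

\section{Algebraicity}\label{sec:alg}

\begin{proposition}\label{prop:alg}
Every scalar component of $F$ is algebraic over $\C(z_1,\dots,z_n)$.
\end{proposition}

\begin{proof}
Choose $v\in\C^n$ such that no directional derivative $\partial_vF_j$ vanishes identically. Let $V$ be the Zariski closure of the image of
\[
\sigma(z)=\bigl(z,\,F(z),\,\partial_vF(z)\bigr),\qquad z\in U.
\]
Write the ambient coordinates as $Z=(z,x,\xi)$, with blocks $x_j,\xi_j\in\C^{N_j}$. Since $U$ is connected, $V$ is irreducible, and its function field is $\C(z,F,\partial_vF)$. It suffices to show that $\dim V=n$.

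For generic $z_0\in U$, the point $\sigma(z_0)$ is a smooth point of $V$ and all $\partial_vF_j(z_0)$ are nonzero. Fix such a $z_0$. Let $M$ be a smooth connected neighborhood of $\sigma(z_0)$ in $V$ on which $|z|<1$, $|x_j|<1$ and $\xi_j\ne0$. Write $\|\xi\|_x$ for the Bergman length of a vector $\xi$ at a point $x$ of a ball, and define on $M$
\[
\Phi=\sum_j\lambda_j(z)\|\xi_j\|_{x_j}^2-\lambda(z)\|v\|_z^2 .
\]
By \eqref{eq:hyp}, $\Phi\circ\sigma=0$ near $z_0$.

\emph{We claim that $\Phi\equiv0$ on $M$.} The real analytic functions on $M$ form an integral domain. Let $A$ be the subring of restrictions of polynomials in $Z,\bar Z$. The functions $\lambda,\lambda_j$ are algebraic over the fraction field of $A$: their equations stay nontrivial on $M$, because the projection of $M$ to $\C^n$ contains a neighborhood of $z_0$. Hence $\Phi$ is algebraic too. If $\Phi\not\equiv0$, a nontrivial relation
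\[
Q_0+Q_1\Phi+\dots+Q_d\Phi^d=0,\qquad Q_k\in A,
\]
of least degree has $Q_0\not\equiv0$ on $M$. But the relation gives $Q_0(\sigma(z),\overline{\sigma(z)})=0$ near $z_0$. By polarization, $Q_0(\sigma(z),\overline{\sigma(w)})=0$ for all $z,w\in U$. Zariski density, applied to each variable in turn, gives $Q_0(Z,\overline{Z'})=0$ for all $Z,Z'\in V$. This contradiction proves the claim.

The projection $M\to\C^n$ has the local section $\sigma$, so it is a submersion at $\sigma(z_0)$. If $\dim V>n$, its fiber contains a nonconstant holomorphic disc $t\mapsto(z_0,x(t),\xi(t))$. By the claim, $\sum_j\lambda_j(z_0)\|\xi_j(t)\|^2_{x_j(t)}$ is constant. On any ball we have $-\log(1-|x|^2)=\sum_{\alpha\ne0}\gamma_\alpha|x^\alpha|^2$ with all $\gamma_\alpha>0$, and therefore
\[
\|\xi\|_x^2=\sum_{\alpha\ne0}\gamma_\alpha\,|\partial_\xi x^\alpha|^2 .
\]
So a sum of squared moduli of holomorphic functions of $t$, with positive coefficients, is constant. Applying $\partial_t\partial_{\bar t}$ shows that each of these functions is constant.

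The monomials of degrees one and two now show that all $\xi_{j,k}$ and all $x_{j,k}\xi_{j,l}+x_{j,l}\xi_{j,k}$ are constant. For each $j$ choose $k$ with $\xi_{j,k}\neq0$. Taking $l=k$ shows that $x_{j,k}$ is constant, and then every $x_{j,l}$ is constant. Thus the disc is constant, a contradiction.
\end{proof}

\section{The sphere is mapped into spheres}\label{sec:sphere}

\begin{lemma}\label{lem:cross}
Let $R$ be a connected Riemann surface. For $1\le j\le m$, let $f_j\colon R\to\C^{N_j}$ be holomorphic with $|f_j|\not\equiv1$, and let $\mu_j$ be a positive continuous function on $R$. If $\sum_j\mu_jg_{f_j}$ extends continuously to $R$, then no $1-|f_j|^2$ takes both positive and negative values.
\end{lemma}

\begin{proof}
Suppose that $\rho=1-|f_1|^2$, say, takes both signs. Its zero set disconnects $R$, so it is uncountable, and therefore contains a regular real analytic arc. (Indeed, at each zero some partial derivative of $\rho$, of order $\ge0$, vanishes and has nonzero gradient. So countably many regular analytic arcs cover the zero set. One of them contains uncountably many zeros, and $\rho$ vanishes on it.)

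Choose a local holomorphic coordinate $t$ in which this arc is $y=0$, where $y=\operatorname{Im}t$. Near a generic point of the arc, $1-|f_j|^2=y^{k_j}\psi_j$ with $\psi_j$ real analytic and nowhere zero, all $k_j\ge0$, and $k_1\ge1$. Hence
\[
\sum_j\mu_j\,g_{f_j}(\partial_t)=\frac{\sum_j\mu_jk_j}{4y^2}+O(1)\longrightarrow+\infty
\qquad\text{as }y\to0,
\]
a contradiction.
\end{proof}

By Proposition~\ref{prop:alg}, each scalar component of $F$ is a root of an irreducible polynomial $P(z,T)$. Let $E\subsetneq\C^n$ be the union of the zero sets of the leading coefficients and discriminants of these polynomials. Then $F$ continues along every path in $\C^n\setminus E$, with finitely many branches.

Fix $a\in U\setminus E$. A complex line through $a$ meets $E$ in a finite set, so some segment from $a$ to a point $p\in S$ misses $E$. Let $W$ be a convex open neighborhood of this segment that misses $E$. The germ of $F$ at $a$ extends holomorphically to $W$. We still call the extension $F$.

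\begin{proposition}\label{prop:sphere}
For every $j$, $|F_j|=1$ on $W\cap S$.
\end{proposition}

\begin{proof}
It suffices to show that $|F_j|\le1$ on $W\cap\B^n$ and $|F_j|\ge1$ on $W\setminus\overline{\B^n}$.

\emph{Inside.} Let $L$ be any complex line through $a$. By \eqref{eq:main}, Lemma~\ref{lem:cross} applies to the convex set $L\cap W\cap\B^n$. Since $|F_j(a)|<1$, we get $|F_j|\le1$ on this set.

\emph{Outside.} Suppose that $|F_j(b)|<1$ for some $b\in W\setminus\overline{\B^n}$. Moving $b$ slightly, we may assume that $dF_j\ne0$ at $b$ and that $|F_k(b)|\ne1$ for all $k$. The complex lines through $b$ that miss $\overline{\B^n}$ form an open family. It is nonempty, since for $n\ge2$ there is a direction orthogonal to $b$. So on one such line $L$ the germ of $F_j$ at $b$ is nonconstant. The set $L\cap E$ is finite, because $b\notin E$.

Continue the germ of $F|_L$ at $b$ to the universal cover $R$ of $L\setminus E$. The left side of \eqref{eq:main} is smooth on $L$, so Lemma~\ref{lem:cross} gives $|F_j|\le1$ on $R$. Take any scalar component of $F_j$. The elementary symmetric functions of its finitely many branches along $L\setminus E$ are bounded holomorphic functions on $L\setminus E$. By the theorems of Riemann and Liouville they are constant. Hence $F_j$ is constant on $R$, a contradiction.
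\end{proof}

\section{Tangent lines}\label{sec:tangent}

For $z\notin S$ and $u\ne0$, let $q$ be the point of the line $z+\C u$ nearest to the origin. Then $u\perp q$ and $|q|^2=|z|^2-|\ip uz|^2/|u|^2$. So, at the point $z$,
\begin{equation}\label{eq:null}
g(u)=\frac{|u|^2\,(1-|q|^2)}{(1-|z|^2)^2}.
\end{equation}
Thus $g(u)=0$ exactly when the line is tangent to $S$. For $|z|>1$ the form $g$ is positive on $\C z$ and negative on $z^\perp$, so it has signature $(1,n-1)$.

\begin{lemma}\label{lem:tangent}
Let $f\colon W\to\C^N$ be holomorphic with $|f|=1$ on $W\cap S$. Let $q\in W\cap S$ and $u\perp q$. Then $g_f(u)\le0$ at every point $q+tu\in W$ where $|f|\ne1$.
\end{lemma}

\begin{proof}
We begin with the usual invariance of Segre varieties (cf.\ \cite{We}). Near $q$ we can write $1-|f|^2=(1-|z|^2)\varphi(z,\bar z)$ with $\varphi$ real analytic. Polarization gives
\[
1-\ip{f(z)}{f(q)}=(1-\ip zq)\,\varphi(z,\bar q).
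\]
Hence $\ip{f(q+tu)}{f(q)}=1$ for small $t$, and so on the whole convex set $\{t:q+tu\in W\}$. On this set, therefore, $f(q+tu)=f(q)+tG(t)$ with $G$ holomorphic and $G\perp f(q)$. By Pythagoras,
\[
|f(q+tu)|^2-1=|t|^2\,|G(t)|^2 .
\]
Where this is nonzero, the Cauchy--Schwarz inequality gives
\[
g_f(u)=-\partial_t\partial_{\bar t}\log|G|^2
=-\frac{|G|^2|G'|^2-|\ip{G'}{G}|^2}{|G|^4}\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:split}
There are constants $c_j>0$ such that $g_{F_j}=c_j\,g$ on $U$.
\end{proposition}

\begin{proof}
A complex line through $z$ that is tangent to $S$ touches $S$ at distance $\sqrt{|z|^2-1}$ from $z$. If $z$ is close to $p$, the point of tangency therefore lies in $W$. Choose a small open ball $\Omega\subset W\setminus\overline{\B^n}$ of such points $z$, on which no $|F_j|$ takes the value $1$.

Let $z\in\Omega$, and let $u\neq0$ satisfy $g(u)=0$ at $z$. By \eqref{eq:null}, Proposition~\ref{prop:sphere} and Lemma~\ref{lem:tangent}, we have $g_{F_j}(u)\le0$ for all $j$. By \eqref{eq:main}, $\sum_j\lambda_jg_{F_j}(u)=0$. Since the $\lambda_j$ are positive,
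\[
g(u)=0\quad\Longrightarrow\quad g_{F_j}(u)=0\ \text{ for every }j.
\]

A classical piece of linear algebra shows that $g_{F_j}$ is then a multiple of $g$ at $z$. Choose linear coordinates $u=(u_1,u')$ with $g(u)=|u_1|^2-|u'|^2$, and write
\[
g_{F_j}(u)=c|u_1|^2+2\operatorname{Re}\bigl(\bar u_1\ell(u')\bigr)+h(u'),
\]
with $\ell$ linear and $h$ Hermitian. This vanishes for $u_1=e^{i\theta}|u'|$ and all real $\theta$, so $\ell=0$ and $h(u')=-c|u'|^2$.

Thus $g_{F_j}=c_jg$ on $\Omega$ for a smooth real function $c_j$. Let $\omega$ be the real $(1,1)$-form of $g$. Both $\omega$ and $c_j\omega$ have potentials, so they are closed, and $dc_j\wedge\omega=0$. If $dc_j\ne0$ at some point, then $\omega$ is divisible by $dc_j$ there, so $\omega\wedge\omega=0$. This is impossible, since $\omega$ is nondegenerate and $n\ge2$. Hence $c_j$ is constant.

With denominators cleared, the identity $g_{F_j}=c_jg$ is real analytic on $W$. So it holds near $a$, and hence on $U$. Finally, $c_j>0$ because $F_j$ is not constant.
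\end{proof}

\section{End of the proof}

Fix $j$ and write $f=F_j$ and $c=c_j$, so that $f^*ds^2_{N_j}=c\,ds_n^2$ on $U$. Composing with automorphisms of the two balls, we may assume that $0\in U$ and $f(0)=0$. The function $\log(1-|f|^2)-c\log(1-|z|^2)$ is pluriharmonic, and its Taylor series at $0$ has no purely holomorphic or purely antiholomorphic terms. So it vanishes, and
\[
|f(z)|^2=1-(1-|z|^2)^c=\sum_{k\ge1}b_k|z|^{2k},\qquad
b_k=\frac{c}{k!}\prod_{l=1}^{k-1}(l-c).
\]
Let $f=\sum_{k\ge1}f_k$ be the homogeneous expansion of $f$. Put $z=tu$ with $|u|=1$ and compare the coefficients of $t^k\bar t^{\,l}$. The vectors $f_k(u)\in\C^{N_j}$ are mutually orthogonal, and $|f_k(u)|^2=b_k$.

From $b_2\ge0$ we get $c\le1$. If $c<1$, then every $b_k$ is positive, which gives infinitely many nonzero orthogonal vectors in $\C^{N_j}$. Hence $c=1$. Then $b_1=1$ and $b_k=0$ for $k\ge2$, so $f$ is a linear isometry. After a unitary transformation it is $z\mapsto(z,0)$.

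Thus each $F_j$ extends to a totally geodesic embedding of $\B^n$. Since all $c_j$ equal $1$, \eqref{eq:main} gives $\lambda=\sum_j\lambda_j$ on $U$, and hence on $\C^n$ by analyticity. This proves the theorem. \qed

\begin{remark}
Some continuation argument is unavoidable, because the theorem is false for factors that are positive only on $U$. Let $h_r(z)=z/\sqrt r$ for $r>0$. The expression
\[
(r-|z|^2)^2g_{h_r}(u)=(r-|z|^2)|u|^2+|\ip uz|^2
\]
is affine in $r$. Therefore
\[
2(1-|z|^2)^2\,g=(\tfrac12-|z|^2)^2\,g_{h_{1/2}}+(\tfrac32-|z|^2)^2\,g_{h_{3/2}}.
\]
These factors are nonnegative polynomials and are positive near $0$, yet neither map is an isometry.
\end{remark}

\end{document}
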